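\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\egr}{\varepsilon_{\rm GR}}

\begin{document}
\title{Exponentially long orbital stability in the spatial restricted three-body problem in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a test particle in the post-Newtonian restricted three-body problem, when the disturbance by the second body has the same order $\eps=v^2/c^2$ as the relativistic corrections. We show, for the non-averaged equations, that the orbital moment obeys an explicit lower bound during a time $\exp(c_0\eps^{-1/4})$. The bound holds at every inclination, for a circular or eccentric second body, and inside all mean-motion resonances. We also prove the limiting-eccentricity bound of hierarchical triples, and find the sharp condition, to all multipole orders, for the stability of non-resonant inclined circular orbits on the same time scale.
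\end{abstract}

The stability of circular orbits of a test body in the restricted three-body problem of general relativity (GR) was studied in Ref.~\cite{ATZ} by means of the adiabatic theory \cite{Abdildin}, which follows the evolution of the orbital moment $\vec M$ and of the Laplace vector. The average of $\dot{\vec M}$ over a synodic period vanishes on those orbits. In Ref.~\cite{source} it was proposed to treat nearly circular orbits by computing the same average numerically on a Kepler ellipse; see Ref.~\cite{rot} for rotating bodies.

More is known about the doubly averaged equations. Inclined orbits undergo Lidov--Kozai oscillations \cite{Lidov,Kozai}, which the relativistic precession weakens or suppresses \cite{FT}. The precession imposes a limiting eccentricity, which was observed to persist at octupole order \cite{LML,Huang}, although the motion is then chaotic \cite{LengLei}. These works rely on truncated averaged models and numerical integration. For non-averaged equations, Nekhoroshev's theory bounds the semi-major axis for exponentially long times, but only while the other elements stay away from collisions \cite{Nekh,Niederman}. Guzzo and Morbidelli \cite{GM} also confined small eccentricities and inclinations in the Newtonian problem, after excluding the mean-motion resonances up to a logarithmically large order. Bambusi, Fus\`e and Sansottera \cite{BFS} confined $|\vec M|$ for small perturbations of a fixed non-Keplerian central field. Their theorem does not apply when the non-Keplerian part is as small as the perturbation, which is the situation of Ref.~\cite{source}. In this work we bound $|\vec M|$ in that situation. We exclude no resonance, and we do not assume small eccentricities or inclinations.

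Let $m_1$ and $m_2$ be the masses of the central and the second body, and let $e_2\in[0,1)$ be the eccentricity of their relative orbit. We choose units in which $Gm_1=1$ and the radial period of this orbit (the orbital period if it is circular) is $2\pi$. As in Ref.~\cite{source}, the ratio $U_2/U_1$ of the potentials is taken to be of order $v^2/c^2$:
\begin{equation}\label{regime}
\eps=\frac1{c^2}\ll1,\qquad \frac{m_2}{m_1}=\kappa\eps .
\end{equation}
The number $\kappa\ge0$ is fixed, and it need not be small.

In harmonic coordinates, the Hamilton function of the test particle per unit mass is \cite{PW}
\[
\frac{p^2}{2}-U-\eps\left(\frac{p^4}{8}+\frac32Up^2-\frac{U^2}{2}-4\vec U\cdot\vec p+\Psi\right),\qquad U=U_1+U_2 .
\]
In the centre-of-mass frame, the post-Newtonian potentials $\vec U$, $\Psi$ and the velocity of $m_1$ are $O(m_2/m_1)$. The relative orbit is $2\pi$-periodic in a frame that rotates about its normal $\vec e_z$ at the rate $\eps\Omega+O(\eps^2)$, where $\Omega=3/(1-e_2^2)$ \cite{PW}. For a circular orbit no rotation is needed, and we put $\Omega=0$. In this frame the relative orbit differs by $O(\eps)$ from a Kepler motion $\vec r_2(t)$ with semi-major axis $1$ and pericentre distance $b=1-e_2$. Subtracting the position and velocity of $m_1$ from the coordinates and momenta, and passing to this frame, we obtain
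\begin{equation}\label{H}
H=H_0+\eps f,\qquad H_0=\frac{p^2}{2}-\frac1r,\qquad f=H_{rel}-\Omega M_z-\kappa V+\eps H_2,
\end{equation}
where
\begin{equation}\label{HV}
H_{rel}=-\frac{p^4}{8}-\frac{3p^2}{2r}+\frac1{2r^2},\qquad
V=\frac1{|\vec r-\vec r_2|}-\frac1{r_2}-\frac{\vec r\cdot\vec r_2}{r_2^3}.
\end{equation}
The remainder $H_2$ contains the mixed terms and is retained. It is continuous and $2\pi$-periodic in $t$. It is holomorphic in $(\vec r,\vec p)$ and bounded, uniformly in $t$ and $\eps$, near each compact set on which $\vec r$ avoids the origin and the ellipse of the second body. If the second body moves on a circle, the Jacobi function $H-M_z$ is conserved. We use no other property of $H_2$.

The orbital moment and its time derivative are
\begin{equation}\label{M}
\vec M=[\vec r,\vec p\,],\qquad
\dot{\vec M}=\eps\kappa\,[\vec r,\nabla V]+\eps\Omega\,[\vec M,\vec e_z]+O(\eps^2).
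\end{equation}
Let $a,e,i,\omega$ be the osculating semi-major axis, eccentricity, inclination and argument of pericentre defined by $(\vec r,\vec p)$. With $L=\sqrt a$ and $j=\sqrt{1-e^2}$ we have $H_0=-1/(2L^2)$, $|\vec M|=Lj$ and $M_z=Lj\cos i$. Equation~\eqref{M} allows $\vec M$ to change by order one in a time of order $1/\eps$. We shall control it during the time
\begin{equation}\label{T}
T_\eps=\exp\left(c_0\,\eps^{-1/4}\right).
\end{equation}

\begin{theorem}\label{th1}
Let $0<a_-\le a_+$, $0\le e_0<e_*<1$ and $Q=a_+(1+e_*)<b$. Put
\begin{equation}\label{B}
B=\kappa a_+^4\left(1+\frac32e_*^2\right)\frac{3b-Q}{3b^3(b-Q)},
\end{equation}
and assume that
\begin{equation}\label{cond}
\frac1{\sqrt{1-e_*^2}}-\frac1{\sqrt{1-e_0^2}}>B+\frac23\,\Omega a_+^{5/2}.
\end{equation}
For each $\delta>0$ there are $c_0,C,\eps_0>0$ such that, if $\eps\le\eps_0$, every solution of the system \eqref{H} with $a(0)\in[a_-,a_+]$ and $e(0)\le e_0$ exists for $|t|\le T_\eps$ and satisfies there
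\begin{equation}\label{main}
|a(t)-a(0)|\le C\sqrt\eps,\qquad e(t)<e_*,\qquad
\left|\left(\frac{\sqrt a}{|\vec M|}+\frac{\Omega}{3}a^2M_z\right)\bigg|_0^t\,\right|\le B+\delta .
\end{equation}
\end{theorem}

If $2a_+<b$, then $B$ stays bounded as $e_*\to1$, so that \eqref{cond} can be met for \emph{every} $\kappa$ and \emph{every} $e_0<1$. Thus, for small $\eps$, none of these orbits collides or escapes before the time $T_\eps$. When the second body moves on a circle, \eqref{main} says that $1/\sqrt{1-e^2}$ changes by at most $B+\delta$.

The proof combines the conservation of energy in a resonant normal form with an adiabatic invariant that exists outside the resonant zone. It uses three known ideas: Neishtadt's averaging with exponential accuracy \cite{Neishtadt}, Lochak's approximation by periodic motions \cite{Lochak}, and Wisdom's adiabatic description of a resonance \cite{Wisdom}. The additional point is an estimate that does not deteriorate with the number of separatrix crossings.

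We first put the equations in a form that is regular at $e=0$ and at all inclinations. The flow $\phi^\psi$ of the Hamilton function $L$ advances the mean anomaly by $\psi$. It is analytic, canonical and $2\pi$-periodic on the set of ellipses with $e<1$. We introduce an extra canonical pair $(I,\psi)$ and consider
\begin{equation}\label{ext}
h(I)+\eps g(\psi,t,y),\qquad h(I)=-\frac1{2I^2},\qquad g(\psi,t,y)=f(\phi^\psi y,t),\qquad y\in\mathbb R^6 .
\end{equation}
Write $X_F$ for the Hamiltonian vector field of $F$. Along a solution of \eqref{ext}, the point $z=\phi^\psi y$ satisfies
\[
\dot z=h'(I)X_L+\eps X_f,\qquad \dot I=-\eps\,df(X_L)=\eps\,dL(X_f)=\frac{d}{dt}L(z).
\]
Hence, if $I=L(z)$ initially, this equality persists and $z(t)$ solves the system \eqref{H}. The points $y$ and $z$ lie on the same ellipse.

Let $Y\subset\mathbb R^6$ be a compact union of Kepler ellipses with $e<1$ that do not meet the ellipse of the second body. For some $\sigma>0$, the function $g$ is holomorphic and uniformly bounded for $|{\rm Im}\,\psi|<2\sigma$, ${\rm dist}(y,Y)<2\sigma$ and real $t$. We denote by $\overline g(y)$ its average over $\psi$ and $t$. For a rational $\nu>0$ with denominator $q$ (always in lowest terms), the average over the repetition period of the configuration is
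\begin{equation}\label{gnu}
g_\nu(\vartheta,y)=\frac1{2\pi q}\int_0^{2\pi q}g(\vartheta+\nu t,t,y)\,dt .
\end{equation}
This function has period $2\pi/q$ in $\vartheta$, and its mean is $\overline g$. Therefore
\begin{equation}\label{highq}
|g_\nu-\overline g|\le C/q\quad\text{on }\mathbb R\times Y .
\end{equation}
Here and below, $C$ denotes constants independent of $\eps$, of $\nu$ and of the solution. Given the initial mean motion $n_0=a(0)^{-3/2}$, Dirichlet's theorem provides a rational $\nu$ with
\begin{equation}\label{dir}
q\le\eps^{-1/4},\qquad |n_0-\nu|\le\rho_0:=\eps^{1/4}/q .
\end{equation}
Note that $\eps^{1/2}\le\rho_0\le\eps^{1/4}$, and that $\nu>0$ for small $\eps$.

\begin{proposition}
For each $\delta>0$ there are $c_0,C,N,\eps_0>0$ with the following property. Let $\eps\le\eps_0$, let a solution of the system \eqref{H} stay in $Y$ on a time interval that contains $0$ and lies in $[-T_\eps,T_\eps]$, and let $\nu$ satisfy \eqref{dir}. Then, on this interval:
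\begin{enumerate}
\item[(i)] $|L(t)-L(0)|\le C\sqrt\eps$.
\item[(ii)] If $S$ is continuous on $Y$, and the values of $g_\nu-S$ on $\mathbb R\times Y$ lie in an interval of length $D$, then any two values of $S(y(t))$ differ by at most $2D+\delta$.
\item[(iii)] If $|n_0-\nu|\ge N\sqrt\eps$, then any two values of $\overline g(y(t))$ differ by at most $\delta$.
\end{enumerate}
\end{proposition}

We need a version of Neishtadt's theorem \cite{Neishtadt} that shows the dependence on the period and on the scales of the variables, so we include its proof. Give $\mathbb C^{2n}$ a weighted maximum norm $\|z\|=\max_k|z_k|/\rho_k$, in which the weights of any two conjugate coordinates have product at least $\gamma$. For $K\subset\mathbb R^{2n}$, let $K_s$ be the set of complex points at distance less than $s$ from $K$, and let $|\cdot|_s$ be the supremum over $K_s$ and real $t$. Functions are holomorphic in $z$, real for real $z$, and continuous in $t$. By Cauchy's inequality, on $K_{s-d}$,
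\begin{equation}\label{cauchy}
\|X_F\|\le\frac{|F|_s}{\gamma d},\qquad |dF(X)|\le\frac{|F|_s\|X\|}{d}.
\end{equation}

\begin{lemma}
Let $R(z,t)$ have period $\theta$ in $t$ and time average $\langle R\rangle$, and let $Z=Z(z)$. Suppose that $\|X_Z\|\le v$ and $|R|\le\eta$ on $K_2$, and that $\theta(v+\eta/\gamma)\le\lambda\le10^{-3}$. Then there is a real, $\theta$-periodic canonical embedding $\Phi_t:K_1\to K_2$, with $\|\Phi_t-{\rm id}\|\le10\lambda$, that transforms $Z+R$ into $Z+\langle R\rangle+W(z)+R_*(z,t)$, where
\[
|W|_1\le200\lambda\eta,\qquad |R_*|_1\le2^{-1/(1000\lambda)}\eta .
\]
Each point of $K$ is the image of a real point.
\end{lemma}

\begin{proof}
Suppose that $Z_k(z)+R_k(z,t)$ has the bounds $v_k,\eta_k$ on $K_s$. The function $\chi=\int_0^t(R_k-\langle R_k\rangle)\,dt'$ is periodic, and $|\chi|_s\le2\theta\eta_k$. Let $\Phi^\tau$ be its flow at frozen $t$. If $2\theta\eta_k\le\gamma d^2$, then for $0\le\tau\le1$ this flow maps $K_{s-2d}$ into $K_{s-d}$ and moves points by at most $2\theta\eta_k/(\gamma d)$. The map $\Phi^1$ gives the new Hamilton function
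\[
(Z_k+R_k)\circ\Phi^1-\int_0^1\partial_t\chi\circ\Phi^\tau d\tau=Z_{k+1}+R_{k+1},
\]
where $Z_{k+1}=Z_k+\langle R_k\rangle$ and
\[
R_{k+1}=(Z_k\circ\Phi^1-Z_k)+(R_k\circ\Phi^1-R_k)-\int_0^1(\partial_t\chi\circ\Phi^\tau-\partial_t\chi)\,d\tau .
\]
Using \eqref{cauchy} and $dZ_k(X_\chi)=-d\chi(X_{Z_k})$, we can take on $K_{s-2d}$
\begin{equation}\label{rec}
\eta_{k+1}=\eta_k\left(\frac{2\theta v_k}{d}+\frac{6\theta\eta_k}{\gamma d^2}\right),\qquad v_{k+1}=v_k+\frac{\eta_k}{\gamma d}.
\end{equation}
A first step with $d=1/4$ gives $\eta_1\le96\lambda\eta$ and $\theta v_1\le4\lambda$ on $K_{3/2}$. We then make $m=\lfloor1/(1000\lambda)\rfloor$ steps with $d=1/(4m)$. By induction, $\eta_k\le2^{1-k}\eta_1$ and $\theta v_k\le4\lambda+768m\lambda^2\le5\lambda$. Indeed, these bounds make the bracket in \eqref{rec} at most $40m\lambda+9216m^2\lambda^2<1/2$, which also ensures that the step is allowed.

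The functions $W=\sum_{k=1}^m\langle R_k\rangle$ and $R_*=R_{m+1}$ obey the stated bounds. The total displacement is at most $8\lambda+1536m\lambda^2\le10\lambda$, and $\Phi_t$ is injective because it is a composition of flows. Finally, for $z\in K$ the map $u\mapsto z+u-\Phi_t(u)$ sends the closed real ball of radius $10\lambda$ about $z$ into itself. Its fixed point is the preimage of $z$.
\end{proof}

\begin{proof}[Proof of the Proposition]
We call a quantity negligible if it is $O(\exp(-c_1\eps^{-1/4}))$ for some $c_1>0$. It remains negligible when multiplied by a power of $\eps$, or by $T_\eps$ if $c_0$ is small enough. We use this a fixed number of times. Since $\delta$ is arbitrary, it suffices to prove (ii) with $3\delta$ in place of $\delta$.

\emph{Step 1: the resonant energy.}
Put $L_\nu=\nu^{-1/3}$, $J=I-L_\nu$ and $\vartheta=\psi-\nu t$. Then \eqref{ext} becomes
\[
k(J)+\eps g(\vartheta+\nu t,t,y),\qquad k(J)=h(L_\nu+J)-h(L_\nu)-\nu J ,
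\]
which has period $2\pi q$ in $t$. Since $h''<0$, we have $k=-s(J)^2$, where $s$ is real analytic and univalent on a fixed disc, $s(0)=0$, and $|s'|$ is bounded above and below uniformly in $\nu$.

Let $\rho=C_1\rho_0$, with a large constant $C_1$ to be chosen. We write $C'$ for constants that are independent of $C_1$ once $\eps$ is small. Apply the Lemma with $Z=k$ and $K=[-\rho,\rho]\times\mathbb R\times Y$, giving $J$ the weight $\rho$ and the other variables the weight $\sigma$. Then $v\le C\rho$, $\eta\le C\eps$ and $\gamma=\rho\sigma$. By \eqref{dir}, $q(\rho+\eps/\rho)\le C\eps^{1/4}$, so that we may take $\lambda=C\eps^{1/4}$. The new variables, marked by hats, satisfy
\begin{equation}\label{hat}
|\hat J-J|\le C\eps^{1/4}\rho_0\le C\sqrt\eps,\qquad|\hat y-y|\le C\eps^{1/4}.
\end{equation}
Up to a term with negligible vector field, their Hamilton function is
\begin{equation}\label{F}
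F=k(\hat J)+\eps g_\nu(\hat\vartheta,\hat y)+W,\qquad|W|\le C\eps^{5/4}.
\end{equation}
It is autonomous, and it is $2\pi$-periodic in $\hat\vartheta$ by construction.

As long as $|J|\le\rho$, the difference between $F$ and its initial value $E$ is therefore negligible. Hence
\begin{equation}\label{ss}
|s(\hat J(t))^2-s(\hat J(0))^2|\le C'\eps .
\end{equation}
Together with \eqref{dir} and \eqref{hat}, this gives $|J|,|\hat J|\le C'\rho_0$ and $|E|\le C'\rho_0^2$. For large $C_1$ the boundary $|J|=\rho$ is thus never reached. By \eqref{ss}, either $s(\hat J(t))$ keeps its sign, or it is $O(\sqrt\eps)$ throughout. In both cases it changes by $O(\sqrt\eps)$, and (i) follows.

\emph{Step 2: an invariant outside the resonant zone.}
Put $u(\vartheta,y)=\eps g_\nu-E$ and $w=\sqrt{\eps+|E|}$. Since $k\le0$ for real $J$, we have $E\le C'\eps$, and so
\begin{equation}\label{uw}
|u-w^2|\le C'\eps,\qquad \sqrt\eps\le w\le C'\rho_0 .
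\end{equation}
Let $Y_+$ be the set of real $y$ within distance $\sigma/2$ of $Y$ at which $\min_\vartheta u\ge\delta\eps$. We claim that, on any subinterval of time on which $\hat y\in Y_+$, there is a function $\Gamma$ on $Y_+$ such that $\Gamma(\hat y(t))$ is constant up to $O(\eps^{1/4})$ and
\begin{equation}\label{Gamma}
\min_\vartheta g_\nu(\vartheta,y)\le\Gamma(y)\le\max_\vartheta g_\nu(\vartheta,y),\qquad|\Gamma-\overline g|\le C\eps/w^2 .
\end{equation}

Let $\vartheta$ be real, and let $y$ lie in the complex $2\sigma_1$-neighbourhood of $Y_+$. If $\sigma_1=\sigma_1(\delta)$ is small, then ${\rm Re}\,u\ge\delta\eps/2$. Combined with \eqref{uw}, this gives ${\rm Re}\,u\ge w^2/C$. For complex $E'$ with $|E'-E|<\eps^{5/4}$, the equation $F=E'$ reads
\[
s=\pm\sqrt{u+E-E'+W},
\]
where we use $s$ as a variable in place of $J$. The right side is holomorphic on a disc $|s|\le\rho/C'$, and its modulus is at most $C'\rho_0$. We fix $C_1$ so large that this modulus, and the value of $|s|$ on our solution, are less than the radius. By Rouch\'e's theorem there is exactly one root for each sign, and it is simple. The corresponding value $J=\mathcal J(\vartheta,y,E')$ is holomorphic in $(y,E')$ and real for real arguments. Moreover,
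\begin{equation}\label{root}
\mathcal J=J_0+O(\eps^{5/4}/w),\qquad J_0:=s^{-1}(\pm\sqrt u)=s^{-1}(\pm w)+O(\eps/w).
\end{equation}

On our subinterval $\hat J=\mathcal J(\hat\vartheta,\hat y,F)$, with a fixed sign. Implicit differentiation gives $\partial_yF=-\partial_JF\,\partial_y\mathcal J$. By Cauchy's inequality in $E'$, replacing $F$ by $E$ in $\partial_y\mathcal J$ causes a negligible error. Up to negligible terms, the equations of motion therefore give
\begin{equation}\label{iso}
\frac{d\hat y}{dt}=\frac{d\hat\vartheta}{dt}\,X_R(\hat y,\hat\vartheta),\qquad
R(y,\vartheta)=s^{-1}(\pm w)-\mathcal J(\vartheta,y,E).
\end{equation}
Apply the Lemma again, now with $\vartheta$ as the time, $\theta=2\pi$, $Z=0$, $K=Y_+$ and weights $\sigma_1$. Since $\eta=C\eps/w\le C\sqrt\eps$, we may take $\lambda=\eps^{1/4}$. The transformed equation has the form \eqref{iso}, with $R$ replaced by a function that is independent of $\vartheta$, up to negligible terms. As $d\hat\vartheta/dt$ is bounded, this function changes negligibly. Its value differs from $\langle R\rangle(\hat y)$ by $O(\lambda\eta)$. Thus, by \eqref{root}, the average $\bar J(\hat y)$ of $J_0$ over $\vartheta$ is constant up to $O(\eps^{5/4}/w)$.

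Define $\Gamma=(E-k(\bar J))/\eps$. Since $k'=O(w)$ on the range of $J_0$, the quantity $\Gamma(\hat y(t))$ is constant up to $O(\eps^{1/4})$. By the definition of $J_0$ we have $g_\nu=(E-k(J_0))/\eps$. For each $y$ there is a $\vartheta$ with $\bar J(y)=J_0(\vartheta,y)$, and this gives the first part of \eqref{Gamma}. Finally, $J_0-\bar J$ has zero mean and is $O(\eps/w)$. Taylor's formula then yields $\eps(\Gamma-\overline g)=\langle k(J_0)\rangle-k(\bar J)=O(\eps^2/w^2)$. The claim is proved.

\emph{Step 3: proof of (ii).}
Adding a constant to $S$, we may assume that $0\le g_\nu-S\le D$. Write $S(t)=S(y(t))$. By \eqref{hat}, $g_\nu(\vartheta,\hat y(t))-S(t)$ lies in $[0,D]$ up to $O(\eps^{1/4})$, for all real $\vartheta$. From \eqref{F} and $k\le0$ we obtain, at all times,
\begin{equation}\label{low}
S(t)\ge E/\eps-D-O(\eps^{1/4}).
\end{equation}
On a subinterval where $S\ge E/\eps+2\delta$ we have $\hat y\in Y_+$. There $\Gamma$ is constant and $\Gamma-S\in[0,D]$, both up to $O(\eps^{1/4})$, so that $S$ changes by at most $D+O(\eps^{1/4})$. If this subinterval is the whole interval, we are done. Otherwise every maximal subinterval of this kind has an endpoint at which $S=E/\eps+2\delta$. Then, at all times,
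\begin{equation}\label{up}
S(t)\le E/\eps+2\delta+D+O(\eps^{1/4}).
\end{equation}
All excursions are measured from the same level, so their errors do not add up. The bounds \eqref{low} and \eqref{up} prove (ii).

\emph{Step 4: proof of (iii).}
If $|n_0-\nu|\ge N\sqrt\eps$ and $N$ is large, then \eqref{hat} and \eqref{F} give $w^2\ge N^2\eps/C$. By \eqref{uw}, $\hat y\in Y_+$ at all times. By \eqref{Gamma}, $\overline g$ changes by at most $C(\eps^{1/4}+N^{-2})$, which is less than $\delta$ for large $N$ and small $\eps$.
\end{proof}

We now return to the three-body problem. On a Kepler ellipse, the time averages of $1/r$, $1/r^2$ and $r^2$ are $1/a$, $1/(a^2j)$ and $a^2(1+3e^2/2)$. Since $H_{rel}=-H_0^2/2-4H_0/r-3/r^2$, we find $\overline g=\overline H+O(\eps)$, where
\begin{equation}\label{Hbar}
\overline H=S_{rel}-\kappa\overline V,\qquad S_{rel}=\frac{15}{8a^2}-\frac3{a^2j}-\Omega M_z ,
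\end{equation}
and $\overline V$ is the average of $V$ over both orbits. The integral \eqref{gnu} covers a whole number of revolutions of the test particle. Hence
\begin{equation}\label{split}
g_\nu=S_{rel}-\kappa V_\nu+O(\eps),
\end{equation}
where $V_\nu$ is the corresponding average of $V$. The relativistic term is thus the same at every resonance.

\begin{proof}[Proof of Theorem~\ref{th1}]
For $r\le Q<b\le r_2$ we have
\[
-\frac{r^2}{2b^3}\le V\le\frac{r^2}{b^2(b-Q)} .
\]
The lower bound follows from $(1+x)^{-1/2}\ge1-x/2$ with $x=(r^2-2\vec r\cdot\vec r_2)/r_2^2$. The upper bound follows from the Legendre series, which gives $V\le\sum_{l\ge2}r^l/r_2^{l+1}$. Average these bounds along an ellipse with $a\le a_+$ and $e\le e_*$. We see that all the values of $\kappa V_\nu$ lie in one interval of length
\[
\kappa a_+^2\left(1+\frac32e_*^2\right)\frac{3b-Q}{2b^3(b-Q)}=\frac{3B}{2a_+^2}.
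\]

We may assume that $\delta$ is smaller than the difference between the two sides of \eqref{cond}. Take $Y=\{a_-/2\le a\le a_++\delta_1,\ e\le e_*\}$ with a small $\delta_1>0$. By \eqref{split}, the Proposition applies with $S=S_{rel}$, $D=3B/(2a_+^2)+O(\delta_1+\eps)$ and tolerance $\delta_1$. While the solution stays in $Y$, part (i) gives the first bound in \eqref{main}. Part (ii), multiplied by $a(0)^2/3$, gives the third bound when $\delta_1$ and $\eps$ are small. Since $|M_z|\le\sqrt a$, it follows that
\[
\frac1{j(t)}\le\frac1{\sqrt{1-e_0^2}}+B+\delta+\frac23\,\Omega a_+^{5/2}+O(\sqrt\eps)<\frac1{\sqrt{1-e_*^2}} .
\]
The solution therefore cannot reach the boundary of the compact set $Y$ for $|t|\le T_\eps$.
\end{proof}

Outside narrow zones around finitely many resonances, the whole averaged Hamilton function is almost conserved. This holds whether the secular motion is regular or chaotic.

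\begin{theorem}\label{th2}
Let $Y$ be as in the Proposition. For each $\delta>0$ there are $N,c_0,\eps_0>0$ with the following property. If $\eps\le\eps_0$, and $|a(0)^{-3/2}-\nu|\ge N\sqrt\eps$ for all rationals $\nu$ with denominator at most $N$, then $|\overline H(t)-\overline H(0)|\le\delta$ for $|t|\le T_\eps$, as long as the solution stays in $Y$.
\end{theorem}

\begin{proof}
Choose $\nu$ by \eqref{dir}, and use the Proposition with tolerance $\delta/2$. If $q\le N$, apply (iii). If $q>N$, apply (ii) with $S=\overline g$; then $D\le2C/N$ by \eqref{highq}. In both cases the result follows for large $N$ and small $\eps$.
\end{proof}

The excluded values of $a(0)$ have measure $O(\sqrt\eps)$. Under the assumptions of Theorem~\ref{th1}, the solution does stay in the set $Y$ used in its proof.

For a hierarchical system no exclusion is needed. The quadrupole expansion is \cite{LML}
\begin{equation}\label{quad}
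\overline V=\frac{a^2\,\Theta}{8(1-e_2^2)^{3/2}}+O(a^3),\qquad
\Theta=6e^2-1+3j^2\cos^2i-15e^2\sin^2i\,\sin^2\omega .
\end{equation}

\begin{corollary}
Fix $e_2$, $e_0<1$ and $\egr>0$. For small $\alpha>0$ put $\kappa=3(1-e_2^2)^{3/2}/(\egr\alpha^4)$. There is a constant $C$ independent of $\alpha$, and there are $c_0,\eps_0>0$ depending on $\alpha$, with the following property. If $\eps\le\eps_0$, then on every solution with $|a(0)-\alpha|\le\alpha^2$ and $e(0)\le e_0$, the quantity $\egr/j+\Theta/8$ changes by at most $C\alpha$ for $|t|\le T_\eps$. In particular, if $e(0)=0$, then throughout this time
\begin{equation}\label{elim}
\egr\left(\frac1{\sqrt{1-e^2}}-1\right)\le\frac98e^2+\frac38\cos^2i(0)+C\alpha .
\end{equation}
\end{corollary}

\begin{proof}
Take $a_\pm=\alpha\pm\alpha^2$. As $\kappa\alpha^4$ is fixed, $B$ is bounded uniformly in $e_*$ and in small $\alpha$. Theorem~\ref{th1} thus confines the solution to $e<e_*$, with $e_*<1$ independent of $\alpha$.

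Subtract from $V(\phi^\psi y,t)$ its mean over $\psi$. The difference has zero mean in $\psi$, and its partial derivative in $t$ is $O(\alpha^2)$. Divide the integral \eqref{gnu} into intervals of length $2\pi/\nu$, and freeze the explicit time dependence on each of them. This gives $|V_\nu-\overline V|\le C\alpha^2/\nu\le C\alpha^{7/2}$. Part (ii) of the Proposition, with $S=\overline H$ and $\delta=1$, now shows that $\alpha^2\overline H$ changes by $O(\alpha^{3/2})$. By \eqref{Hbar} and \eqref{quad},
\[
\alpha^2\overline H=\frac{15}8-\frac3{\egr}\left(\frac{\egr}{j}+\frac\Theta8\right)+O(\alpha),
\]
which proves the first assertion. The inequality \eqref{elim} follows from $\Theta\ge-1-9e^2$ and $\Theta(0)=3\cos^2i(0)-1$.
\end{proof}

For $i(0)=90^\circ$ and $\alpha\to0$, equality in \eqref{elim} is the equation for the limiting eccentricity of Liu, Mu\~noz and Lai \cite{LML}. Their formula is thus established as a bound for the non-averaged motion, with all multipoles included, and with the additional term $\frac38\cos^2i(0)$ at other inclinations.

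Finally, we consider the nearly circular orbits of Ref.~\cite{source}, with an arbitrary inclination. Let the second body move on a circle, so that $\Omega=0$. For $0<a<1$ and $|x|\le1$ define
\begin{equation}\label{Lam}
\Lambda_-(a,x)=\sum_{l=2,4,\dots}a^lP_l(0)^2\,\frac{l(l+1)^2P_l(x)-4xP_l'(x)}{2(l-1)},
\end{equation}
where $P_l$ are the Legendre polynomials.

\begin{theorem}\label{th3}
Consider a circular Kepler orbit with radius $a_0<1$ and inclination $0<i_0<\pi$, such that $a_0^{-3/2}$ is irrational. Put $\Delta=3+2\kappa a_0^2\Lambda_-(a_0,\cos i_0)$.
\begin{enumerate}
\item[(a)] If $\Delta>0$, then for each $\delta>0$ there are a neighbourhood of this orbit and $c_0,\eps_0>0$ such that, for $\eps\le\eps_0$, all solutions of the system \eqref{H} starting in the neighbourhood satisfy $e+|a-a_0|+|i-i_0|\le\delta$ for $|t|\le T_\eps$.
\item[(b)] If $\Delta<0$, there is $e_1>0$ such that every neighbourhood of this orbit contains an initial point whose solution reaches $e=e_1$ in a time $O(1/\eps)$, for all small $\eps$.
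\end{enumerate}
\end{theorem}

\begin{proof}
We expand $\overline H$ in $e$ at fixed $a$ and $x=M_z/L=j\cos i$. Let $\varphi$ be the true anomaly. The average of $V$ over $t$ is $\sum r^lP_l(0)P_l(\sin i\,\sin(\varphi+\omega))$. Here and below, the sums run over even $l\ge2$. This series of harmonic polynomials converges with all derivatives on compact subsets of $r<1$. The addition theorem and the relation $P_l''(0)=-l(l+1)P_l(0)$ give
\[
P_l(\sin i\,\sin(\varphi+\omega))=P_l(0)\left[P_l(\cos i)+\frac{2\sin^2i\,P_l''(\cos i)}{(l-1)(l+2)}\cos2(\varphi+\omega)\right]+\dots,
\]
where the omitted harmonics have even order at least four. On the ellipse $r=aj^2/(1+e\cos\varphi)$, the time average of $(r/a)^l\sin m\varphi$ is zero, and that of $(r/a)^l\cos m\varphi$ is
\[
\frac{j^{2l+3}}{2\pi}\int_0^{2\pi}\frac{\cos m\varphi\,d\varphi}{(1+e\cos\varphi)^{l+2}} .
\]
Up to $O(e^4)$, this equals $1+l(l+1)e^2/4$ for $m=0$, equals $(l+2)(l+3)e^2/8$ for $m=2$, and vanishes for $m\ge4$. Since $\cos i=x(1+e^2/2)+O(e^4)$, the coefficient of $e^2$ in $\overline V$ is
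\[
\frac14\sum a^lP_l(0)^2\left[l(l+1)P_l(x)+2xP_l'(x)+\frac{l+3}{l-1}(1-x^2)P_l''(x)\cos2\omega\right].
\]
Using Legendre's equation and $xP_l'-lP_l=P_{l-1}'$, we obtain
\begin{equation}\label{exp}
\overline H=\overline H\big|_{e=0}-\frac{e^2}{2a^2}\left[(3+2\kappa a^2\Lambda_+)\cos^2\omega+(3+2\kappa a^2\Lambda_-)\sin^2\omega\right]+O(e^4),
\end{equation}
where $\Lambda_+=\sum a^lP_l(0)^2\,\frac{l+1}{l-1}\,P_{l-1}'(x)$.

The coefficient $\Lambda_+$ is positive. Indeed, for $0\le\tau<1$ the generating function gives
\[
\Sigma(\tau):=\sum\tau^{l-2}P_{l-1}'(x)=\tfrac12(1-2x\tau+\tau^2)^{-3/2}+\tfrac12(1+2x\tau+\tau^2)^{-3/2}>0 .
\]
Moreover, $|P_l(0)|$ is the mean of $\sin^l\beta$ on $[0,\pi/2]$, and $\frac{l+1}{l-1}=1+2\int_0^1\tau^{l-2}d\tau$. Hence $\Lambda_+$ is the mean over $\beta,\beta'\in[0,\pi/2]$ of
\[
\xi^2\left[\Sigma(\xi)+2\int_0^1\Sigma(\xi\tau)\,d\tau\right],\qquad\xi=a\sin\beta\,\sin\beta' .
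\]
The quadratic form in \eqref{exp} is therefore definite if $\Delta>0$ and indefinite if $\Delta<0$.

(a) Let $Y$ be the set on which $|a-a_0|$, $|x-\cos i_0|$ and $e$ are at most $\delta_1$. For small $\delta_1$, the required inequality holds on $Y$, and so does $e^2/C\le\overline H|_{e=0}-\overline H\le Ce^2$. While the solution stays in $Y$, part (i) of the Proposition and the Jacobi integral show that $a$ and $x$ change by $O(\sqrt\eps)$. Apply Theorem~\ref{th2} with a tolerance $\delta_2$. Since $a_0^{-3/2}$ is irrational, its hypothesis holds for all $a(0)$ in a fixed neighbourhood of $a_0$ when $\eps$ is small. We obtain
\[
e(t)^2\le C\left(e(0)^2+\delta_2\right)+O(\sqrt\eps).
\]
If $\delta_2$, the initial neighbourhood and $\eps$ are chosen small, in this order, the solution cannot reach the boundary of $Y$.

(b) The flow of $\overline H$ conserves $L$ and $M_z$. At their given values it reduces to a system with one degree of freedom, with regular canonical coordinates $\sqrt{2L(1-j)}\,(\cos\omega,\sin\omega)$. By \eqref{exp}, the origin is a saddle. Its unstable manifold provides solutions with $a=a_0$ that start arbitrarily near the circular orbit and reach a fixed small value $e=2e_1$ in a finite time $\tau_1$.

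It remains to compare such a solution with the true one that has the same initial point. Take for $Y$ a neighbourhood of the ellipses that it visits. We have $\dot y=\eps X_g(\psi,t,y)$ and, by part (i) of the Proposition, $\dot\psi=n_0+O(\sqrt\eps)$. On a time window of fixed length, $y$ and $\psi-n_0t$ are thus constant up to $o(1)$ as $\eps\to0$. Since $n_0$ is irrational, Weyl's theorem shows that the mean of $X_g$ over such a window is as close to $X_{\overline H}(y)$ as we wish, uniformly, if the window is long and $\eps$ is small. We sum over the windows and apply Gronwall's inequality. It follows that $y(\tau/\eps)$ converges to the averaged solution, uniformly for $0\le\tau\le\tau_1$. This proves (b).
\end{proof}

The first terms of \eqref{Lam} are
\[
\Lambda_-=\frac38a^2(5x^2-3)+\frac{45}{256}a^4(49x^4-46x^2+5)+O(a^6).
\]
The leading term reproduces the condition $\cos^2i_0>3/5-4/(5\kappa a_0^4)$, which is known for the averaged quadrupole problem \cite{FT,LML}. The zero of $\Lambda_-$ itself corresponds to the Newtonian limiting inclination, which Kozai \cite{Kozai} computed numerically as a function of $a$.

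Thus the orbital moment can be controlled over exponentially many revolutions, even when the motion crosses resonant separatrices repeatedly. The results are asymptotic for $\eps\to0$ at fixed $\kappa$. We have not evaluated $c_0$ and $\eps_0$, and we do not claim that the exponent $1/4$ or the constant $B$ is optimal. In particular, the results do not cover the regime of Ref.~\cite{HR}, in which an eccentricity peak lasts less than one period of the second body. They also refer to the conservative dynamics. Further conservative corrections can be included in $H_2$ if they have the stated properties, but gravitational radiation is not taken into account.

\begin{thebibliography}{99}
\bibitem{ATZ} M. E. Abishev, S. Toktarbay and B. A. Zhami, On the stability of circular orbits of a test body in the restricted three-body problem in GR mechanics, {\em Grav. Cosmol.} {\bf 20} (2014).
\bibitem{Abdildin} M. M. Abdildin, {\em Mechanics of Einstein's Theory of Gravitation} (Nauka, Alma-Ata, 1988), in Russian.
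\bibitem{source} M. Abishev, H. Quevedo, S. Toktarbay and B. Zhami, Orbital stability of the restricted three body problem in General Relativity, arXiv:1510.03703.
\bibitem{rot} M. Abishev {\em et al.}, The orbital stability of a test body motion in the field of two massive bodies, {\em EPJ Web Conf.} {\bf 168}, 04001 (2018).
\bibitem{Lidov} M. L. Lidov, {\em Planet. Space Sci.} {\bf 9}, 719 (1962).
\bibitem{Kozai} Y. Kozai, {\em Astron. J.} {\bf 67}, 591 (1962).
\bibitem{FT} D. Fabrycky and S. Tremaine, {\em Astrophys. J.} {\bf 669}, 1298 (2007), arXiv:0705.4285.
\bibitem{LML} B. Liu, D. J. Mu\~noz and D. Lai, {\em Mon. Not. R. Astron. Soc.} {\bf 447}, 747 (2015), arXiv:1409.6717.
\bibitem{Huang} X. Huang {\em et al.}, Limiting eccentricity in restricted hierarchical three-body systems with short-range forces, arXiv:2511.04146.
\bibitem{LengLei} X. Leng and H. Lei, Large-scale chaos in restricted hierarchical triples driven by short-range forces, arXiv:2609.25519.
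\bibitem{Nekh} N. N. Nekhoroshev, {\em Russian Math. Surveys} {\bf 32}(6), 1 (1977).
\bibitem{Niederman} L. Niederman, {\em Nonlinearity} {\bf 9}, 1703 (1996).
\bibitem{GM} M. Guzzo and A. Morbidelli, {\em Celest. Mech. Dyn. Astron.} {\bf 66}, 255 (1997).
\bibitem{BFS} D. Bambusi, A. Fus\`e and M. Sansottera, Exponential stability in the perturbed central force problem, arXiv:1705.00576.
\bibitem{PW} E. Poisson and C. M. Will, {\em Gravity: Newtonian, Post-Newtonian, Relativistic} (Cambridge University Press, 2014), Chaps. 8--10.
\bibitem{Neishtadt} A. I. Neishtadt, {\em J. Appl. Math. Mech.} {\bf 48}, 133 (1984).
\bibitem{Lochak} P. Lochak, {\em Russian Math. Surveys} {\bf 47}(6), 57 (1992).
\bibitem{Wisdom} J. Wisdom, {\em Icarus} {\bf 63}, 272 (1985).
\bibitem{HR} C. Hamilton and R. R. Rafikov, {\em Astrophys. J.} {\bf 961}, 237 (2024).
\end{thebibliography}

\end{document}
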